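\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Ut}{\tilde U}
\newcommand{\ut}{\tilde u}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The short memory limit by nudging]{A short proof of the short memory limit for a stochastic Coleman--Gurtin equation}
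\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glatt-Holtz, Martinez and Nguyen proved that the stochastic Coleman--Gurtin equation mixes exponentially, uniformly in the length $\eps$ of its memory, and that its statistics converge as $\eps\to0$, uniformly in time, to those of a reaction-diffusion equation. We give a short proof of these results. The memoryless solution is regarded as a solution of the equation with memory under a small extra force, so that one energy inequality and one change of measure give both the mixing and the limit. No compactness argument and no regularity of invariant measures is needed. The proof also removes the restrictions linking the dimension to the growth of the potential, and improves the rates of convergence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\dom\subset\mathbb R^d$, $d\ge1$, be a smooth bounded domain and let $\kappa\in(0,1)$. Randomly forced heat conduction with memory, under the law of Coleman and Gurtin \cite{CG}, is described by
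\begin{equation}\label{eq:K}
\d u=\Big(\kappa\Delta u+(1-\kappa)\int_0^\infty K_\eps(s)\Delta u(t-s)\,\d s+\f(u)\Big)\d t+Q\,\d w,\qquad u|_{\partial\dom}=0.
\end{equation}
Here $\f$ is a dissipative nonlinearity such as $\f(u)=u-u^3$, $w$ is a cylindrical Wiener process, and $K_\eps(s)=\eps^{-1}K(s/\eps)$ is an exponentially decaying probability density. As $\eps\to0$ the kernel concentrates at the origin, and the formal limit of \eqref{eq:K} is
\begin{equation}\label{eq:0}
\d u=(\Delta u+\f(u))\,\d t+Q\,\d w,\qquad u|_{\partial\dom}=0.
\end{equation}
Glatt-Holtz, Martinez and Nguyen \cite{GMN} justified this limit on the infinite time horizon. Our purpose is to give a simpler proof of their Theorems 1.1 and 1.2, in the precise forms stated in Section 3 of their paper.

\subsection{Overview of the main results}
Equation \eqref{eq:K} becomes Markovian once the integrated history of $u$ is added to the state \cite{Daf}. The results, stated informally, are as follows. Precise versions are Theorems \ref{thm:mix}, \ref{thm:finite} and \ref{thm:long}.

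\begin{theorem}
If the noise reaches enough low modes, the extended system has a unique invariant probability measure $\nu^\eps$, which attracts all solutions at an exponential rate independent of $\eps$.
\end{theorem}

\begin{theorem}
Let $u^\eps$ and $u^0$ solve \eqref{eq:K} and \eqref{eq:0} with the same, sufficiently regular, data. In any dimension and for any polynomial growth of $\f$:
\begin{enumerate}
\item $\E\sup_{t\le T}\|u^\eps(t)-u^0(t)\|_{L^2}^2\le C_T\,\eps^{1/2}$.
\item If the noise reaches enough low modes, the $u$-marginal of $\nu^\eps$ is within $C\eps^{1/8}(1+|\log\eps|)^{1/4}$ of the invariant measure of \eqref{eq:0}, in a weighted Wasserstein distance.
\item The same bound then holds between the laws of $u^\eps(t)$ and $u^0(t)$, uniformly in $t\ge0$.
\end{enumerate}
\end{theorem}

The corresponding rates in \cite{GMN} are $\eps^{1/3}$, $\eps^{1/12}$ and $\eps^{\lambda}$ with $\lambda<1/12$. They are obtained there for $\f$ of at most quintic growth if $d=3$, and of at most linear growth if $d\ge4$. We do not claim that our exponents are optimal.

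\subsection{Previous related literature and methodology of proofs}
The deterministic singular limit is due to Conti, Pata and Squassina \cite{CPS}. For the stochastic problem, well-posedness and existence of steady states are treated in \cite{GMN2}, and ergodicity of a related model in \cite{Ng}. More recently, upper semicontinuity of measure attractors in the short memory limit was shown in \cite{LXLC} for a fractional equation with multiplicative noise.

The proof in \cite{GMN} compares $\nu^\eps$ with an invariant measure of an auxiliary system, made of $u^0$ and its history. It relies on compactness in the history space, on higher-order moments of both measures, on generalized triangle inequalities for the weighted distance, and on a finite-time estimate proved separately in three ranges of $d$. None of these is used here. Our argument has three steps.

First, $u^0$ together with its history solves the equation \emph{with} memory under the extra force $(1-\kappa)\Delta(u^0-K_\eps*u^0)$, plus an initial layer. This force is an average of time increments of $u^0$, and the two basic energy estimates for \eqref{eq:0} show that it is small.

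Second, we nudge the low modes of the equation with memory towards $u^0$. The nudged process stays close to $u^0$, and Girsanov's theorem removes the nudging. The resulting distance between the laws of $u^\eps(t)$ and $u^0(t)$ is $O(\eps^{1/4}\sqrt{1+t})$, with no exponential growth in $t$.

Third, both laws have essentially reached equilibrium by a time of order $|\log\eps|$, so the same bound controls all later times. The mixing needed here comes from the same two lemmas as the second step, with the extra force set to zero.

Several of these ideas are borrowed. Nudging followed by a change of measure is the asymptotic, or generalized, coupling method \cite{Hai,BKS}, which \cite{GMN} uses for mixing. Kulik and Scheutzow \cite{KS} applied it between two different equations, to prove weak uniqueness for delay equations. Attaching a history to $u^0$ is taken from \cite{CPS,GMN}. The proof of Theorem \ref{thm:mix} is a condensed form of the weak Harris argument of \cite{HMS}, with an exponential weight used in the spirit of \cite{GM}. Cutting time at order $|\log\eps|$ appears in \cite{GM,GMN}, and estimates of time increments like that of Section \ref{sec:0} are classical in compactness proofs. What we add is the treatment of the memory as a forcing term inside the coupling, which is what shortens the argument.

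\subsection{Organization of the paper}
Sections \ref{sec:setting} and \ref{sec:results} contain the setting and the statements. Section \ref{sec:apriori} gives two energy estimates. Mixing is proved in Section \ref{sec:mix} and the limit in Section \ref{sec:limit}, using one estimate for \eqref{eq:0} that is proved in Section \ref{sec:0}. The appendices record standard facts on Wasserstein distances and well-posedness.

\section{Functional Setting}\label{sec:setting}

Write $H=L^2(\dom)$, with norm $\|\cdot\|_H$ and pairing $\la\cdot,\cdot\ra$. Let $A=-\Delta$ with Dirichlet conditions, with orthonormal eigenfunctions $e_k$ and eigenvalues $0<\alpha_1\le\alpha_2\le\cdots$. Set $H^r=D(A^{r/2})$ and $\|u\|_{H^r}=\|A^{r/2}u\|_H$.

The kernel is specified through $\mu=-K'$, which satisfies (M1) below. For $\eps\in(0,1]$ put
\[
\mu_\eps(s)=\eps^{-2}\mu(s/\eps),\qquad K_\eps(s)=\int_s^\infty\mu_\eps,\qquad m_\eps\eta=\int_0^\infty\mu_\eps(s)\eta(s)\,\d s .
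\]
For $i=0,1$ let $M^i_\eps=L^2((0,\infty),\mu_\eps\,\d s;H^{i+1})$ and $\H^i_\eps=H^i\times M^i_\eps$, with
\[
\|(u,\eta)\|_{\H^i_\eps}^2=\|u\|_{H^i}^2+(1-\kappa)\|\eta\|_{M^i_\eps}^2 .
\]
The phase space is $\H_\eps=\H_\eps^0$. We denote its norm by $\|\cdot\|$, and write $\Psi(U)=\frac12\|U\|^2$ and $\pi(u,\eta)=u$.

Given $u\in L^2_{\rm loc}([0,\infty);H^1)$ and $\eta_0\in M^0_\eps$, the \emph{history} of $u$ is
\begin{equation}\label{eq:eta}
\eta(t,s)=\int_0^{s\wedge t}u(t-r)\,\d r+\mathbf 1_{\{s>t\}}\,\eta_0(s-t).
\end{equation}
It is the mild solution in $C([0,\infty);M^0_\eps)$ of $\partial_t\eta=-\partial_s\eta+u$, $\eta(t,0)=0$; see \cite{GP}. Since $\mu_\eps'\le-\delta\mu_\eps$, it satisfies
\begin{equation}\label{eq:eta-energy}
\tfrac12\,\d\|\eta\|^2_{M^0_\eps}\le\big(-\tfrac\delta2\|\eta\|_{M^0_\eps}^2+\la Am_\eps\eta,u\ra\big)\d t .
\end{equation}
This follows by integration by parts in $s$ for smooth data, and by density in general. Differential inequalities are always meant in integrated form, between any two times.

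By Fubini's theorem,
\begin{equation}\label{eq:m}
m_\eps\eta(t)=\int_0^tK_\eps(s)u(t-s)\,\d s+g(t),\qquad g(t):=\int_0^\infty\mu_\eps(s+t)\eta_0(s)\,\d s .
\end{equation}
As $\mu_\eps(s+t)\le e^{-\delta t/\eps}\mu_\eps(s)$ and $\int\mu_\eps=\eps^{-1}\int\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:g}
\|g(t)\|_{H^{i+1}}\le C\eps^{-1/2}e^{-\delta t/\eps}\|\eta_0\|_{M^i_\eps},\qquad i=0,1.
\end{equation}

The Markovian form of \eqref{eq:K} is the following system for $U=(u,\eta)$:
\begin{equation}\label{eq:sys}
\d u=\big(-\kappa Au-(1-\kappa)Am_\eps\eta+\f(u)\big)\d t+Q\,\d w,\qquad \eta\text{ given by \eqref{eq:eta}}.
\end{equation}
We say that $U$ solves \eqref{eq:sys} \emph{with extra drift $F$} if $F\,\d t$ is added to the right-hand side.

We also allow $\eps=0$. In that case $\H_0=H$, and \eqref{eq:sys} means \eqref{eq:0}. Sections \ref{sec:apriori} and \ref{sec:mix} apply to it word for word after deleting the history terms, because its diffusion coefficient is $1\ge\kappa$.

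\section{Assumptions and Statements of Main Results}\label{sec:results}

\subsection{Well-posedness}
The following three conditions are in force throughout.
\begin{itemize}
\item[(M1)] $\mu\in C^1([0,\infty))$ is positive, and $\mu'+\delta\mu\le0$ for some $\delta>0$.
\item[(Q1)] $Q$ is a bounded, symmetric, non-negative operator on $H$ with $\Tr(QAQ)<\infty$.
\item[(P)] $\f\in C^1(\mathbb R)$, $\f(0)=0$, $a_\f:=\sup\f'<\infty$, and for some $p,a_1,a_2,a_3>0$,
\[
|\f(\xi)|\le a_1(1+|\xi|^p),\qquad \xi\f(\xi)\le-a_2|\xi|^{p+1}+a_3,\qquad\xi\in\mathbb R.
\]
\end{itemize}
Fix $n$ with $\kappa\alpha_n>a_\f$, and let $\Pi$ be the orthogonal projection onto $\operatorname{span}\{e_1,\dots,e_n\}$. Fix also
\[
a\in(a_\f\vee0,\ \kappa\alpha_n),\qquad \sigma=\kappa-a/\alpha_n>0,\qquad \gamma=\tfrac12\min\{\sigma\alpha_1,\delta\}.
\]
Constants $c,C>0$ may depend on these data and on the parameters $N,\beta$ introduced below. They never depend on $\eps$, on time, or on initial conditions, unless a subscript says so.

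By a solution we mean an adapted process that satisfies the equation weakly and whose first component lies almost surely in $C([0,T];H)\cap L^2(0,T;H^1)\cap L^{p+1}((0,T)\times\dom)$ for all $T$. The next statement is standard; see \cite{GMN2} and Appendix \ref{app:wp}.

\begin{proposition}\label{prop:wp}
Let $\eps\in[0,1]$, $\lambda\ge0$ and $U_0\in L^2(\Omega,\mathcal F_0;\H_\eps)$. Let $F$ be progressively measurable, with $\E\int_0^T\|F\|_{H^{-1}}^2\d t<\infty$ for all $T$. Then \eqref{eq:sys} with extra drift $F-\lambda\Pi u$ has a pathwise unique solution starting at $U_0$, and $\E\int_0^T\|u\|_{H^1}^2\d t<\infty$. Without extra drift, solutions are unique in law and define a Feller Markov semigroup $P^\eps_t$.
\end{proposition}

\subsection{Uniform geometric ergodicity}
For $N,\beta>0$ and $x,y\in\H_\eps$ define
\[
d_N(x,y)=1\wedge N\|x-y\|,\qquad S_\beta(x,y)=1+e^{\beta\Psi(x)}+e^{\beta\Psi(y)},\qquad d_{N,\beta}=\sqrt{d_N\,S_\beta}.
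\]
For any of these distances $\varrho$, let $\W_\varrho(\nu_1,\nu_2)$ be the infimum of $\E\varrho(X,Y)$ over all couplings $X\sim\nu_1$, $Y\sim\nu_2$. The condition on the noise is:
\begin{itemize}
\item[(Q2)] The integer $n$ can be chosen so that $\|Qu\|_H\ge a_Q\|\Pi u\|_H$ for some $a_Q>0$ and all $u\in H$.
\end{itemize}
When (Q2) is assumed, $n$ is chosen in this way.

\begin{theorem}\label{thm:mix}
Assume \textup{(Q2)}. There are $\beta_0,T^*>0$ such that the following holds for all $\eps\in[0,1]$, $N>0$ and $\beta\in(0,\beta_0]$. For all probability measures $\nu_1,\nu_2$ on $\H_\eps$,
\begin{equation}\label{eq:gap}
\W_{d_{N,\beta}}\big((P^\eps_t)^*\nu_1,(P^\eps_t)^*\nu_2\big)\le Ce^{-ct}\,\W_{d_{N,\beta/2}}(\nu_1,\nu_2),\qquad t\ge T^*.
\end{equation}
Moreover, $P_t^\eps$ has exactly one invariant probability measure $\nu^\eps$, and
\begin{equation}\label{eq:relax}
\int e^{\beta\Psi}\,\d\nu^\eps\le C,\qquad \W_{d_1}\big(P^\eps_t(x,\cdot),\nu^\eps\big)\le Ce^{\beta\Psi(x)}e^{-ct}\quad(t\ge0,\ x\in\H_\eps).
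\end{equation}
\end{theorem}

\subsection{The short memory limit}
We now normalize the kernel:
\begin{itemize}
\item[(M2)] $\int_0^\infty s\mu(s)\,\d s=1$, that is, $\int_0^\infty K_\eps=1$.
\end{itemize}
Given $U_0=(u_0,\eta_0)$, let $U^\eps=(u^\eps,\eta^\eps)$ solve \eqref{eq:sys} from $U_0$, and let $u^0$ solve \eqref{eq:0} from $u_0$, with the same noise. Let $U^{0,\eps}=(u^0,\eta^{0,\eps})$, where $\eta^{0,\eps}$ is the history of $u^0$ started at $\eta_0$.

\begin{theorem}\label{thm:finite}
Assume \textup{(M2)}. For all $\eps\in(0,1]$, $T>0$ and $U_0\in L^2(\Omega,\mathcal F_0;\H^1_\eps)$,
\[
\E\sup_{t\le T}\|U^\eps(t)-U^{0,\eps}(t)\|^2\le Ce^{CT}\big(1+\E\|U_0\|^2_{\H^1_\eps}\big)\,\eps^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:long}
Assume \textup{(M2)} and \textup{(Q2)}. Let $N>0$, $\beta\in(0,\beta_0]$, $\eps\in(0,1]$, and put $\omega(\eps)=\eps^{1/8}(1+|\log\eps|)^{1/4}$. Then
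\begin{equation}\label{eq:inv}
\W_{d_{N,\beta}}(\pi_*\nu^\eps,\nu^0)\le C\omega(\eps).
\end{equation}
For deterministic $U_0$ with $\|U_0\|_{\H^1_\eps}\le R$,
\begin{equation}\label{eq:unif}
\sup_{t\ge0}\W_{d_{N,\beta}}\big(\Law u^\eps(t),\Law u^0(t)\big)\le C_R\,\omega(\eps).
\end{equation}
In particular, if $f:H\to\mathbb R$ satisfies $|f(u)-f(v)|\le d_{N,\beta}(u,v)$, then
\[
\sup_{t\ge0}|\E f(u^\eps(t))-\E f(u^0(t))|\le C_R\,\omega(\eps).
\]
The same holds, with $C$ in place of $C_R$, for the stationary solutions with laws $\nu^\eps$ and $\nu^0$.
\end{theorem}

\begin{remark}
Each hypothesis above is implied by those of \cite[Section 3]{GMN}, where (Q2) is labelled (Q3). The norm on $\H_\eps$ used there omits the factor $1-\kappa$. This changes the distances by factors bounded independently of $\eps$, and our $\Psi$ is exactly their $\Psi_0$. Since $\omega(\eps)\le C\eps^{1/12}$, the three theorems contain all the main results stated there.
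\end{remark}

\section{A priori estimates}\label{sec:apriori}

Put $b=a_3|\dom|+\frac12\Tr Q^2$ and $B=b/\gamma$. Let $U$ solve \eqref{eq:sys}. We add $(1-\kappa)$ times \eqref{eq:eta-energy} to It\^o's formula for $\frac12\|u\|_H^2$. The terms $\la Am_\eps\eta,u\ra$ cancel, and (P) gives
\begin{equation}\label{eq:ito}
\d\Psi(U)\le\Big(b-\kappa\|u\|_{H^1}^2-\tfrac{(1-\kappa)\delta}2\|\eta\|_{M^0_\eps}^2-a_2\|u\|_{L^{p+1}}^{p+1}\Big)\d t+\la u,Q\,\d w\ra .
\end{equation}

\begin{lemma}\label{lem:exp}
Let $\eps\in[0,1]$, $U(0)=x\in\H_\eps$, and $\beta>0$ with $\beta\|Q\|_{\rm op}^2\le\gamma$. Then
\[
\E e^{\beta\Psi(U(t))}\le\exp\big(\beta B+\beta e^{-\gamma t}\Psi(x)\big),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
The drift in \eqref{eq:ito} is at most $b-2\gamma\Psi(U)$. For $s\le t$ put $\beta_s=\beta e^{\gamma(s-t)}$ and $\d M=\beta_s\la u,Q\,\d w\ra$, with $M_0=0$. Then
\[
\d(\beta_s\Psi(U))\le\beta_s(b-\gamma\Psi(U))\,\d s+\d M,\qquad \tfrac12\d\la M\ra=\tfrac12\beta_s^2\|Qu\|_H^2\,\d s\le\gamma\beta_s\Psi(U)\,\d s .
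\]
Hence $\beta\Psi(U(t))\le\beta e^{-\gamma t}\Psi(x)+\beta B+M_t-\frac12\la M\ra_t$. It remains to use $\E\exp(M_t-\frac12\la M\ra_t)\le1$.
\end{proof}

Given a process $v$, the \emph{nudged system} is \eqref{eq:sys} for $\Ut=(\ut,\tilde\eta)$ with extra drift $\lambda\Pi(v-\ut)$. We only use $\lambda=0$, which is the original system, and $\lambda=a$.

\begin{lemma}\label{lem:diff}
Let $\eps\in[0,1]$ and $\lambda\in\{0,a\}$. Let $V$ solve \eqref{eq:sys} with extra drift $F$, and let $\Ut$ solve the nudged system with $v=\pi V$ and the same noise. Then $Z=(z,\zeta)=V-\Ut$ satisfies, almost surely,
\[
\tfrac12\,\d\|Z\|^2\le\Big(-\gamma\|Z\|^2-\tfrac\sigma2\|z\|_{H^1}^2+(a-\lambda)\|z\|_H^2+\la F,z\ra\Big)\d t .
\]
\end{lemma}

\begin{proof}
The noise cancels in the equation for $z$, and $\zeta$ is the history of $z$. By \eqref{eq:eta-energy} and $\f'\le a$,
\[
\tfrac12\,\d\|Z\|^2\le\Big(-\kappa\|z\|_{H^1}^2-\tfrac{(1-\kappa)\delta}2\|\zeta\|_{M^0_\eps}^2+a\|z\|_H^2-\lambda\|\Pi z\|_H^2+\la F,z\ra\Big)\d t .
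\]
Next,
\[
a\|z\|_H^2-\lambda\|\Pi z\|_H^2=(a-\lambda)\|z\|_H^2+\lambda\|z-\Pi z\|_H^2\le(a-\lambda)\|z\|_H^2+(\kappa-\sigma)\|z\|_{H^1}^2 .
\]
Finally, $\frac\sigma2\|z\|_{H^1}^2+\frac{(1-\kappa)\delta}2\|\zeta\|_{M^0_\eps}^2\ge\gamma\|Z\|^2$.
\end{proof}

\section{Uniform geometric ergodicity}\label{sec:mix}

In this section (Q2) holds, $\eps\in[0,1]$ is arbitrary, and $P_t=P_t^\eps$. The following lemma measures the effect of nudging on the law. We prove it after deducing Theorem \ref{thm:mix}.

\begin{lemma}\label{lem:girsanov}
Let $v$ be a continuous adapted $H$-valued process with $\E\int_0^T\|v\|_H^2\,\d s<\infty$ for all $T$. Let $\Ut$ solve the nudged system with $\lambda=a$ and $\Ut(0)=y\in\H_\eps$. With $L=a^2/(2a_Q^2)$,
\[
\TV\big(\Law\Ut(t),P_t(y,\cdot)\big)^2\le1-\exp\Big(-L\,\E\int_0^t\|v-\ut\|_H^2\,\d s\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
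\emph{Step 1: the unweighted distance.} Let $x,y\in\H_\eps$ and $r=\|x-y\|$. Let $V$ solve \eqref{eq:sys} from $x$, and let $\Ut$ be nudged towards $\pi V$ from $y$, with $\lambda=a$. Lemma \ref{lem:diff} with $F=0$ gives $\|V(t)-\Ut(t)\|\le e^{-\gamma t}r$. Put $\ell^2=L/(2\gamma)$. The triangle inequality through $\Law\Ut(t)$, Lemma \ref{lem:girsanov} and (W1) of Appendix \ref{app:W} give
\[
\W_{d_N}\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le Ne^{-\gamma t}r+\big(1-e^{-\ell^2r^2}\big)^{1/2}.
\]

The distances $d_N$ for different $N$ are comparable, so it suffices to prove \eqref{eq:gap} for $N=4\ell$. Let $r_0=2\sqrt{12B}$. Choose $T^*$ and $\theta\in[\frac12,1)$ such that
\[
e^{-\gamma T^*}\le\tfrac14,\qquad Ne^{-\gamma T^*}r_0+\big(1-e^{-\ell^2r_0^2}\big)^{1/2}\le\theta .
\]
Let $t\ge T^*$. If $Nr\le1$, the bound above is at most $Nr/4+\ell r=\frac12d_N(x,y)$. If $Nr>1$, then $d_N(x,y)=1$, while $\W_{d_N}\le1$ always. Therefore
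\begin{equation}\label{eq:q}
\W_{d_N}\big(P_t(x,\cdot),P_t(y,\cdot)\big)\le q\,d_N(x,y),\qquad q=\begin{cases}\theta,&r\le r_0,\\1,&r>r_0.\end{cases}
\end{equation}

\emph{Step 2: the weight.} Choose $\beta_0>0$ with $\beta_0\|Q\|_{\rm op}^2\le\gamma$ and $\theta e^{2\beta_0B}\le1$. For $\beta\le\beta_0$ and $t\ge T^*$, inequality \eqref{eq:q}, Lemma \ref{lem:exp} and (W2) give
\begin{equation}\label{eq:half}
\W_{d_{N,\beta}}\big(P_t(x,\cdot),P_t(y,\cdot)\big)^2\le q\,e^{\beta B}\,d_N(x,y)\,S_{\beta/2}(x,y).
\end{equation}
Put $E=\Psi(x)+\Psi(y)$. The Cauchy--Schwarz inequality gives $S_{\beta/2}^2\le3S_\beta$, and the inequality of arithmetic and geometric means gives $S_{\beta/2}\ge3e^{\beta E/6}$. Hence $S_{\beta/2}\le e^{-\beta E/6}S_\beta$, and the right side of \eqref{eq:half} is at most $q\,e^{\beta(B-E/6)}d_{N,\beta}(x,y)^2$.

We claim that $q\,e^{\beta(B-E/6)}\le e^{-\beta B}$. This is clear if $E\ge12B$. Otherwise $r\le2\sqrt E\le r_0$, so $q=\theta\le e^{-2\beta B}$, and the claim holds again. By (W3) we obtain, for $t\ge T^*$,
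\[
\W_{d_{N,\beta}}(P_t^*\nu_1,P_t^*\nu_2)\le\min\Big\{e^{\beta B/2}\,\W_{d_{N,\beta/2}}(\nu_1,\nu_2),\ e^{-\beta B/2}\,\W_{d_{N,\beta}}(\nu_1,\nu_2)\Big\},
\]
where the first bound is \eqref{eq:half} with $q\le1$. Write $t=t_0+kT^*$ with $T^*\le t_0<2T^*$. Using the first bound for the time $t_0$, and then the second bound $k$ times, proves \eqref{eq:gap}.

\emph{Step 3: the invariant measure.} Apply \eqref{eq:gap} with $N=1$, $\nu_1=\delta_x$ and $\nu_2=P_s(0,\cdot)$. We have $d_1\le d_{1,\beta}$, $d_{1,\beta/2}\le S_\beta$, and $\int e^{\beta\Psi}\d\nu_2\le e^{\beta B}$ by Lemma \ref{lem:exp}. Thus
\[
\W_{d_1}\big(P_t(x,\cdot),P_{t+s}(0,\cdot)\big)\le Ce^{\beta\Psi(x)}e^{-ct},\qquad s,t\ge0,
\]
the case $t<T^*$ being trivial because $d_1\le1$. Taking $x=0$ shows that $P_t(0,\cdot)$ is Cauchy. By (W1) it has a limit $\nu^\eps$, which is invariant by the Feller property. Letting $s\to\infty$ gives both bounds in \eqref{eq:relax}, the first by lower semicontinuity.

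If $\nu$ is any invariant probability measure and $f$ is bounded and continuous, then $\int f\,\d\nu=\int P_tf\,\d\nu\to\int f\,\d\nu^\eps$ by dominated convergence. So $\nu=\nu^\eps$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:girsanov}]
By (Q2), the map $Qu\mapsto\Pi u$ is well defined and extends to an operator on $H$ of norm at most $1/a_Q$. Its adjoint $G$ satisfies $QG=\Pi$ (this is Douglas's lemma \cite{Dou}). The nudging term is therefore $Qh$, with $h=aG(v-\ut)$.

Let $\tau_k$ be the first time at which $\int_0^{\cdot}\|h\|_H^2\,\d s$ reaches $k$, and let $h_k=h\mathbf 1_{[0,\tau_k]}$. Let $U_k$ solve \eqref{eq:sys} from $y$ with extra drift $Qh_k$. By pathwise uniqueness, $U_k=\Ut$ up to time $\tau_k$. Put
\[
D=\exp\Big(-\int_0^t\la h_k,\d w\ra-\frac12\int_0^t\|h_k\|_H^2\,\d s\Big).
\]
By Girsanov's theorem, $w+\int_0^\cdot h_k\,\d s$ is a cylindrical Wiener process on $[0,t]$ under the probability $D\,\d\P$. So $U_k(t)$ has law $P_t(y,\cdot)$ under that measure, and
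\[
\TV\big(\Law\Ut(t),P_t(y,\cdot)\big)\le\P(\tau_k\le t)+\tfrac12\E|D-1| .
\]
We bound the last term as in the Bretagnolle--Huber inequality \cite{BH}. By the Cauchy--Schwarz and Jensen inequalities,
\[
\big(\tfrac12\E|D-1|\big)^2\le\tfrac14\,\E(\sqrt D-1)^2\,\E(\sqrt D+1)^2=1-(\E\sqrt D)^2\le1-e^{\E\log D}.
\]
Here $-\E\log D=\frac12\E\int_0^t\|h_k\|_H^2\,\d s\le L\,\E\int_0^t\|v-\ut\|_H^2\,\d s$. Since $\P(\tau_k\le t)\to0$ as $k\to\infty$, the lemma follows.
\end{proof}

\section{Short memory limit as $\eps\to0$}\label{sec:limit}

In this section (M2) holds and $\eps\in(0,1]$. We extend $u^0$ by zero to negative times. The only regularity we need is the following bound, which is proved in Section \ref{sec:0}.

\begin{lemma}\label{lem:inc}
For all $s,T>0$,
\[
\E\int_0^T\|u^0(t)-u^0(t-s)\|_{H^1}^2\,\d t\le C(1+T)\big(1+\E\|u_0\|_{H^1}^2\big)\,s^{1/2}.
\]
\end{lemma}

\subsection{Finite time horizon}
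We treat the original and the nudged system together.

\begin{proposition}\label{prop:track}
Let $\lambda\in\{0,a\}$. Let $\Ut$ solve the nudged system with $v=u^0$ and $\Ut(0)=U_0$, and put $Z=U^{0,\eps}-\Ut$. Then
\[
\E\sup_{t\le T}\|Z(t)\|^2+\E\int_0^T\|Z\|^2\,\d t\le Ce^{4(a-\lambda)T}(1+T)\big(1+\E\|U_0\|_{\H^1_\eps}^2\big)\,\eps^{1/2}.
\]
\end{proposition}

\begin{proof}
The process $U^{0,\eps}$ solves \eqref{eq:sys} with extra drift $F=(1-\kappa)A(m_\eps\eta^{0,\eps}-u^0)$. By \eqref{eq:m} and (M2),
\[
F=(1-\kappa)A(g-\rho),\qquad \rho(t):=\int_0^\infty K_\eps(s)\big(u^0(t)-u^0(t-s)\big)\,\d s .
\]
Both parts of $F$ are small. Since $K_\eps$ is a probability density with $\int s^{1/2}K_\eps(s)\,\d s=C\eps^{1/2}$, Jensen's inequality and Lemma \ref{lem:inc} give
\begin{equation}\label{eq:rho}
\E\int_0^T\|\rho\|_{H^1}^2\,\d t\le C(1+T)\big(1+\E\|u_0\|_{H^1}^2\big)\,\eps^{1/2}.
\end{equation}
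By \eqref{eq:g},
\begin{equation}\label{eq:Gamma}
\Gamma:=\int_0^\infty\|g\|_{H^2}\,\d t\le C\eps^{1/2}\|\eta_0\|_{M^1_\eps}.
\end{equation}

Now insert
\[
\la F,z\ra\le\tfrac\sigma2\|z\|_{H^1}^2+\tfrac1{2\sigma}\|\rho\|_{H^1}^2+\|g\|_{H^2}\|z\|_H
\]
into Lemma \ref{lem:diff}. Let $J(t)=\sup_{s\le t}\big(\|Z(s)\|^2+2\gamma\int_0^s\|Z\|^2\big)$. Since $Z(0)=0$, we find for $t\le T$ that
\[
J(t)\le2(a-\lambda)\int_0^tJ(s)\,\d s+\frac1\sigma\int_0^T\|\rho\|_{H^1}^2\,\d s+2\Gamma\sqrt{J(t)} .
\]
The last term is at most $\frac12J(t)+2\Gamma^2$. By Gronwall's inequality,
\[
J(T)\le e^{4(a-\lambda)T}\Big(\frac2\sigma\int_0^T\|\rho\|_{H^1}^2\,\d s+4\Gamma^2\Big).
\]
Take expectations and use \eqref{eq:rho} and \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $\lambda=0$ in Proposition \ref{prop:track}, so that $\Ut=U^\eps$.
\end{proof}

\subsection{Infinite time horizon}

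\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $U_0$ be deterministic with $\|U_0\|_{\H^1_\eps}\le R$, so that $\Psi(U_0)\le CR^2$. Put
\[
\mathcal D(t)=\W_{d_1}\big(\Law u^\eps(t),\Law u^0(t)\big),\qquad\mathcal D(\infty)=\W_{d_1}(\pi_*\nu^\eps,\nu^0).
\]
Take $\lambda=a$ in Proposition \ref{prop:track}, so that the exponential factor disappears. The triangle inequality through $\Law\ut(t)$, Lemma \ref{lem:girsanov} and the bound $1-e^{-\xi}\le\xi$ give
\begin{equation}\label{eq:early}
\mathcal D(t)\le\E\|Z(t)\|+\Big(L\,\E\int_0^t\|Z\|^2\,\d s\Big)^{1/2}\le C_R\,\eps^{1/4}(1+t)^{1/2}.
\end{equation}
On the other hand, $\pi$ is $1$-Lipschitz. Applying \eqref{eq:relax} for the parameters $\eps$ and $0$ gives
\begin{equation}\label{eq:late}
|\mathcal D(t)-\mathcal D(\infty)|\le C_R\,e^{-ct}.
\end{equation}
Let $t_\eps=c^{-1}|\log\eps|$. For $t\le t_\eps$ we use \eqref{eq:early}. For $t_\eps\le t\le\infty$, \eqref{eq:late} gives $\mathcal D(t)\le\mathcal D(t_\eps)+2C_R\,\eps$. Altogether,
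\[
\sup_{0\le t\le\infty}\mathcal D(t)\le C_R\,\eps^{1/4}(1+|\log\eps|)^{1/2}=C_R\,\omega(\eps)^2 .
\]

It remains to put in the weight. By Lemma \ref{lem:exp} and \eqref{eq:relax}, the function $e^{\beta\|u\|_H^2/2}$ has integral at most $C_R$ under each of the measures $\Law u^\eps(t)$, $\Law u^0(t)$, $\pi_*\nu^\eps$ and $\nu^0$. Since $d_N\le(N\vee1)d_1$, (W2) gives \eqref{eq:unif}. Taking $U_0=0$ and $t=\infty$ gives \eqref{eq:inv}. The claims about $f$ follow because $|\E f(X)-\E f(Y)|\le\E\,d_{N,\beta}(X,Y)$ for every coupling.
\end{proof}

\section{Estimates for the memoryless system}\label{sec:0}

\begin{proof}[Proof of Lemma \ref{lem:inc}]
Write $u=u^0$ and $\Theta=(1+T)(1+\E\|u_0\|_{H^1}^2)$. We first check the two usual energy bounds:
\begin{equation}\label{eq:energy0}
\sup_{t\le T}\E\|u(t)\|_H^2+\E\int_0^T\big(\|u\|_{H^1}^2+\|u\|_{L^{p+1}}^{p+1}\big)\d t\le C\Theta,\qquad \E\int_0^T\|u\|_{H^2}^2\,\d t\le C\Theta .
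\end{equation}
The first is \eqref{eq:ito} with $\eps=0$, and it holds equally for the spectral Galerkin approximations $u_k$. Because $\f(0)=0$,
\[
\la\f(u_k),Au_k\ra=\int_\dom\f'(u_k)|\nabla u_k|^2\le a\|u_k\|_{H^1}^2 .
\]
It\^o's formula for $\|u_k\|_{H^1}^2$ therefore gives
\[
2\,\E\int_0^T\|u_k\|_{H^2}^2\,\d t\le\E\|u_0\|_{H^1}^2+2a\,\E\int_0^T\|u_k\|_{H^1}^2\,\d t+T\Tr(QAQ)\le C\Theta .
\]
The second bound in \eqref{eq:energy0} follows by weak lower semicontinuity.

Next we estimate the increments in $H$. By (P) and Young's inequality, $\f(\xi)(\xi-\xi')\le C(1+|\xi'|^{p+1})$ for all real $\xi,\xi'$. Hence, for $u,v\in H^1\cap L^{p+1}$,
\[
\la-Au+\f(u),u-v\ra\le C\big(1+\|v\|_{H^1}^2+\|v\|_{L^{p+1}}^{p+1}\big),
\]
and the right side does not involve $u$. For almost every $t\ge s$ we may apply It\^o's formula to $\|u(\cdot)-v\|_H^2$ on $[t-s,t]$, with $v=u(t-s)$. This gives
\[
\E\|u(t)-u(t-s)\|_H^2\le Cs\,\E\big(1+\|u(t-s)\|_{H^1}^2+\|u(t-s)\|_{L^{p+1}}^{p+1}\big).
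\]
For $t<s\wedge T$ the left side equals $\E\|u(t)\|_H^2\le C\Theta$. Integrating in $t$ and using \eqref{eq:energy0}, we obtain
\[
\E\int_0^T\|u(t)-u(t-s)\|_H^2\,\d t\le C\Theta s .
\]
The same integral with the $H^2$ norm is at most $C\Theta$, by \eqref{eq:energy0}. The lemma now follows from $\|\cdot\|_{H^1}^2\le\|\cdot\|_H\|\cdot\|_{H^2}$ and the Cauchy--Schwarz inequality.
\end{proof}

\appendix

\section{Wasserstein distances}\label{app:W}

We used three standard facts about probability measures on a separable Hilbert space. Here $\TV(\nu_1,\nu_2)=\sup_E|\nu_1(E)-\nu_2(E)|$, the supremum being over Borel sets.
\begin{itemize}
\item[(W1)] $\W_{d_N}$ is a complete metric that metrizes weak convergence \cite[Theorems 6.9 and 6.18]{Vil}. A maximal coupling shows that $\W_{d_N}\le\TV$.
\item[(W2)] Applying the Cauchy--Schwarz inequality to each coupling gives
\[
\W_{d_{N,\beta}}(\nu_1,\nu_2)^2\le\W_{d_N}(\nu_1,\nu_2)\Big(1+\int e^{\beta\Psi}\d\nu_1+\int e^{\beta\Psi}\d\nu_2\Big).
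\]
\item[(W3)] Let $P$ be a Markov kernel and let $\varrho,\varrho'\ge0$ be continuous. If $\W_\varrho(P(x,\cdot),P(y,\cdot))\le\varrho'(x,y)$ for all $x,y$, then $\W_\varrho(P^*\nu_1,P^*\nu_2)\le\W_{\varrho'}(\nu_1,\nu_2)$. This is the convexity of the optimal cost \cite[Theorem 4.8]{Vil}.
\end{itemize}

\section{Well-posedness}\label{app:wp}

We use the following classical result from the variational theory of monotone equations \cite{Par}; for the It\^o formula see also \cite{GS}. Assume (P) and (Q1). Let $\kappa'>0$ and $u_0\in L^2(\Omega,\mathcal F_0;H)$, and let $\Phi\in L^2(\Omega\times(0,T);H^{-1})$ be progressively measurable. Then
\[
\d u=(-\kappa'Au+\f(u)+\Phi)\,\d t+Q\,\d w,\qquad u(0)=u_0,
\]
has a unique solution in the sense of Section \ref{sec:results}. It is the weak limit in $L^2(\Omega\times(0,T);H^1)$ of its spectral Galerkin approximations. It\^o's formula holds for $\|u-v\|_H^2$ when $v$ is another such solution, or an element of $H^1\cap L^{p+1}$ measurable at the initial time.

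\begin{proof}[Proof of Proposition \ref{prop:wp}]
Let $\eps>0$; for $\eps=0$ take $\kappa'=1$ and omit the memory term. Given a progressively measurable $\bar u\in L^2(\Omega\times(0,T);H^1)$, let $u$ solve the equation above with $\kappa'=\kappa$ and
\[
\Phi=-(1-\kappa)A(K_\eps*\bar u+g)+F-\lambda\Pi\bar u .
\]
By \eqref{eq:m}, fixed points of $\bar u\mapsto u$ are the required solutions. For $\Lambda>a$ put $|z|_i^2=\E\int_0^Te^{-2\Lambda t}\|z\|_{H^i}^2\,\d t$. If two inputs differ by $\bar z$, the outputs differ by some $z$ with
\[
(\Lambda-a)|z|_0^2+\kappa|z|_1^2\le\Big(\int_0^\infty e^{-\Lambda s}K_\eps(s)\,\d s\Big)|\bar z|_1|z|_1+\lambda|\bar z|_0|z|_0 .
\]
So the map is a contraction in $|\cdot|_1$ when $\Lambda$ is large.

The first display in the proof of Lemma \ref{lem:diff} shows that the difference of two solutions satisfies $\|Z(t)\|\le e^{at}\|Z(0)\|$. This gives pathwise uniqueness and continuous dependence on the data. Uniqueness in law and the Markov and Feller properties follow in the usual way.
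\end{proof}

\end{document}
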